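\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\seq}[1]{\underline{#1}}
\newcommand{\act}{\mathbin{\scriptstyle\bullet}}
\newcommand{\fs}{\boldsymbol{f^s}}

\title[$V$-filtrations of direct summands]{A short construction of $V$-filtrations on differentially extensible summands}
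\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira, and Witt proved that $V$-filtrations descend from a polynomial ring to its differentially extensible summands. We give a simpler proof. Once the ambient module is replaced by the submodule that the summand generates, the splitting preserves the $V$-filtration. The filtration on the summand is then both a restriction and an image of the ambient one, and it inherits the axioms directly. In particular, the splitting maps the Hodge ideals and multiplier ideals in question onto their contractions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{$V$-filtration} of Malgrange and Kashiwara \cite{Mal83,Kas83} puts an Euler operator acting on a $D$-module into triangular form. On a smooth variety it computes nearby cycles, controls the roots of Bernstein--Sato polynomials, and recovers both multiplier ideals \cite{BS05,BMS06} and Hodge ideals \cite{MP20}. The usual constructions depend on finiteness properties of the ring of differential operators, and these can fail on a singular variety.

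Direct summands of polynomial rings are a class of singular rings where much of the theory survives. \`Alvarez Montaner, Huneke, and N\'u\~nez-Betancourt showed that they have Bernstein--Sato polynomials \cite{AHN17}. Under the further hypothesis of \emph{differential extensibility} \cite{BJN19}, \`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira, and Witt obtained $V$-filtrations as well \cite[Corollary~4.12]{AHJ}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theoremx}[Theorem~\ref{main}]\label{A}
Let $R$ be a polynomial ring over a field $\KK$ of characteristic zero, and let $A\subseteq R$ be a differentially extensible inclusion of $\KK$-algebras that splits over $A$. Suppose that the $D_{A|\KK}$-module $M$ is a differentially extensible summand of a regular holonomic $D_{R|\KK}$-module $N$ with quasi-unipotent monodromy. Then $M$ has a $V$-filtration along every ideal $I$ of $A$, and it does not depend on the generators chosen for $I$.
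\end{theoremx}

The graph embedding turns $M\subseteq N$ into a pair of modules $M'\subseteq N'$ in new variables $\seq t$, and the natural candidate is $V^\alpha M'=V^\alpha N'\cap M'$. The difficult axiom is
\begin{equation}\label{hard}
\ideal{\seq t}\, V^\alpha M'=V^{\alpha+1}M'\qquad\text{for }\alpha\gg0,
\end{equation}
because equalities of this kind do not pass formally to intersections. The proof in \cite{AHJ}, which is the only one we know of, introduces Rees algebras of differential operators. It shows that they are Noetherian by computing associated graded rings, descends the Noetherian property to a Rees module of $M'$, and extracts \eqref{hard} from this \cite[4.6--4.9]{AHJ}.

Equalities like \eqref{hard} do pass to \emph{images}. Our observation is that the intersection is an image.

\begin{theoremx}[Proposition~\ref{filtered}, Theorem~\ref{main}]\label{B}
In Theorem~\ref{A}, replace $N$ by the submodule generated by $M$. Then the splitting $\Theta'\colon N'\to M'$ satisfies
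\[
\Theta'(V^\alpha N')=V^\alpha N'\cap M'\qquad\text{for all }\alpha\in\QQ.
\]
\end{theoremx}

The proof has two steps. The splitting commutes with the variables $\seq t$, and this shows that it lowers large indices by a bounded amount. It also commutes with the Euler operator, and this shows that it lowers no index at all. Theorem~\ref{A} follows in a few lines, with no Rees algebra or Rees module.

There is a second simplification. To pass from $M\subseteq N$ to $M'\subseteq N'$, the original proof develops morphisms of summands and treats localizations, kernels, cokernels, and \v{C}ech complexes in turn \cite[3.14--3.19]{AHJ}, building on \cite{AHN17}. In Section~\ref{sec-graph} we use one explicit formula instead.

Section~\ref{sec-V} contains the proofs of Theorems~\ref{A} and~\ref{B}. The results about $D$-modules that these proofs quote concern only the polynomial ring, and are listed in Theorem~\ref{classical}. Section~\ref{sec-app}, which is not needed for Theorem~\ref{A}, recovers the results of \cite{AHJ} on the formal functional equation, Hodge ideals, and contracted multiplier ideals. We do not revisit the results of that paper that use prime characteristic.

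Several ingredients are borrowed. The definitions and the candidate filtration are those of \cite{AHJ}. Descending a chain condition by extending submodules and then applying the splitting is the method of \cite{AHN17,AHJ}. Our two steps are modeled on the classical proof that $V$-filtrations are unique (see \cite[Proposition~1.3]{Bud05} and \cite[Remark~1.2(i)]{BMS06}). What we add is that this reasoning applies to the splitting, although the splitting is not even $R$-linear. In related work, Lee uses differential splittings to compare $b$-functions on finite quotients \cite{Lee26}, and Dirks develops a different theory for singular ambient varieties, based on Hodge modules \cite{Dir25}.

\begin{setup}
The following conventions are in force.
\begin{itemize}
\item $\KK$ is a field of characteristic zero, $A\subseteq T$ are commutative $\KK$-algebras, and $R=\KK[x_1,\dots,x_d]$.
\item $D_T=D_{T|\KK}$ is the ring of $\KK$-linear differential operators on $T$. Modules are left modules, and $D_T\act S$ is the submodule generated by a set $S$.
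\item $W$ is the Weyl algebra on $\seq t=t_1,\dots,t_\ell$ and $\partial_1,\dots,\partial_\ell$, and $\theta=\sum_i\partial_it_i$.
\item $\cD_T=D_T\otimes_\KK W$. In particular, $D_T$ commutes with $W$.
\end{itemize}
For finitely generated $T$, the ring $\cD_T$ is $D_{T[\seq t]}$. This includes every direct summand of $R$ \cite{Has05}.
\end{setup}

\section{Differentially extensible summands and the graph embedding}\label{sec-graph}

\subsection{Differentially extensible summands}

Let $\beta\colon T\to A$ be an $A$-linear splitting. For $\eta\in D_T$, put $\eta^\beta=\beta\circ\eta|_A$. We have $[\eta^\beta,f]=[\eta,f]^\beta$ for $f\in A$, so $\eta^\beta\in D_A$ by induction on the order. We say that $\eta$ \emph{extends} $\delta\in D_A$ if $\eta|_A=\delta$. In that case $[\eta,f]$ extends $[\delta,f]$.

\begin{definition}[Differentially extensible summand \cite{BJN19,AHJ}]\label{des}
The inclusion $A\subseteq T$ is \emph{differentially extensible} if each element of $D_A$ has an extension in $D_T$. Assume this, and fix $\beta$. A $D_A$-module $M$ contained in a $D_T$-module $N$ is a \emph{differentially extensible summand} of $N$ if there is an $A$-linear retraction $\Theta\colon N\to M$ such that, for all $m\in M$ and $\eta\in D_T$,
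\begin{equation}\label{summand}
\Theta(\eta\act m)=\eta^\beta\act m,
\qquad\text{and}\qquad
\eta\act m=\delta\act m\ \text{ if $\eta$ extends $\delta$}.
\end{equation}
\end{definition}

\subsection{The graph embedding}

Fix $\seq f=f_1,\dots,f_\ell\in T$, and put $u_i=t_i-f_i$. The \emph{graph module} of a $D_T$-module $N$ is the $\cD_T$-module
\[
N'=H^\ell_{\ideal{u_1,\dots,u_\ell}}(N[\seq t]).
\]
For $n\in N$ and $a\in\NN^\ell$, let $[n]_a\in N'$ be the class of $n/(u_1^{a_1+1}\cdots u_\ell^{a_\ell+1})$. Since $N[\seq t]=\bigoplus_a u^aN$, each element of $N'$ is uniquely a finite sum $\sum_a[n_a]_a$. Writing $e_i$ for the standard basis vectors, we have
\begin{equation}\label{Waction}
t_i\act[n]_a=[f_in]_a+[n]_{a-e_i},
\qquad
\partial_i\act[n]_a=-(a_i+1)[n]_{a+e_i},
\end{equation}
where $[n]_{a-e_i}=0$ if $a_i=0$. In particular, $[n]_a$ is a rational multiple of $\partial^a\act[n]_0$.

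For $\eta\in D_T$, let $\eta^{(a)}$ be obtained from $\eta$ by applying $[-,f_i]$ exactly $a_i$ times for each $i$. It vanishes when $|a|$ exceeds the order of $\eta$. From $u_i\eta-\eta u_i=[\eta,f_i]$ we get
\[
\eta\, u_i^{-1}=u_i^{-1}\eta+u_i^{-1}[\eta,f_i]\,u_i^{-1}
\]
as operators on $N[\seq t]_{u_1\cdots u_\ell}$. Iterating this standard identity gives
\begin{equation}\label{Daction}
\eta\act[n]_0=\sum_{a\in\NN^\ell}\,[\eta^{(a)}\act n]_a .
\end{equation}

\begin{lemma}\label{graph}
Let $M\subseteq N$ and $\Theta$ be as in Definition~\ref{des}, and let $\seq f$ lie in $A$. Define $\Theta'\colon N'\to M'$ by $\Theta'([n]_a)=[\Theta(n)]_a$.
\begin{enumerate}
\item $M'$ is a $W$-submodule of $N'$, and $\Theta'$ is a $W$-linear retraction.
\item The identities \eqref{summand} hold for $M'\subseteq N'$ and $\Theta'$.
\item If $N=D_T\act M$, then $N'=D_T\act M'$.
\end{enumerate}
\end{lemma}

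\begin{proof}
Part (1) follows from \eqref{Waction}, as $\Theta$ is $A$-linear.

All the maps in (2) commute with the $\partial_i$, so it is enough to check the identities on $[m]_0$ for $m\in M$. There they follow term by term from \eqref{Daction}, because $(\eta^{(a)})^\beta=(\eta^\beta)^{(a)}$, and because $\eta^{(a)}$ extends $\delta^{(a)}$ when $\eta$ extends $\delta$.

For (3), note that $D_T\act M'$ is stable under the $\partial_i$, so it suffices to show that it contains each $[\eta\act m]_0$. By \eqref{Daction}, this element differs from $\eta\act[m]_0$ by a linear combination of the elements $\partial^a\act[\eta^{(a)}\act m]_0$ with $a\neq0$. We conclude by induction on the order of $\eta$.
\end{proof}

\section{$V$-filtrations}\label{sec-V}

\subsection{The axioms and the polynomial case}

Let $V^0W$ be the span of the monomials $t^a\partial^b$ with $|a|\geq|b|$, and let $V^0\cD_T=D_T\otimes_\KK V^0W$.

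\begin{definition}[$V$-filtration {\cite[Definitions~4.3 and~4.11]{AHJ}}]\label{Vdef}
A \emph{$V$-filtration} on a $\cD_T$-module $Q$ is a decreasing filtration $V^\alpha=V^\alpha Q$, indexed by $\alpha\in\QQ$, with the following properties.
\begin{enumerate}
\item[(V1)] Each $V^\alpha$ is a Noetherian $V^0\cD_T$-submodule of $Q$.
\item[(V2)] $\bigcup_\alpha V^\alpha=Q$.
\item[(V3)] The filtration is discrete and left-continuous: there is a set $J\subseteq\QQ$, finite in each bounded interval, such that $V^\alpha=V^\gamma$ whenever $\alpha<\gamma$ and $J\cap[\alpha,\gamma)=\emptyset$.
\item[(V4)] $t_i\act V^\alpha\subseteq V^{\alpha+1}$ and $\partial_i\act V^\alpha\subseteq V^{\alpha-1}$.
\item[(V5)] $\ideal{\seq t}\,V^\alpha=V^{\alpha+1}$ for $\alpha\gg0$.
\item[(V6)] Some power of $\theta-\alpha$ maps $V^\alpha$ into $\bigcup_{\gamma>\alpha}V^\gamma$.
\end{enumerate}
If $N$ is a $D_T$-module and $N'$ has a $V$-filtration, the \emph{$V$-filtration on $N$ along $\seq f$} is given by $V^\alpha N=\{n\in N:[n]_0\in V^\alpha N'\}$.
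\end{definition}

Let $\alpha\leq\gamma$. Applying (V6) at the finitely many points of $J\cap[\alpha,\gamma)$, we find a nonzero $p\in\QQ[z]$ such that
\begin{equation}\label{euler}
p(\theta)\act V^\alpha\subseteq V^\gamma
\quad\text{and all roots of $p$ lie in }[\alpha,\gamma).
\end{equation}

We use the following classical facts.

\begin{theorem}\label{classical}
Let $N$ be a regular holonomic $D_R$-module with quasi-unipotent monodromy, and let $\seq f$ lie in $R$.
\begin{enumerate}
\item Every $D_R$-submodule of $N$ is regular holonomic with quasi-unipotent monodromy.
\item The graph module $N'$ has a $V$-filtration \textup{(\cite{Kas83,Mal83}; see \cite[1.1 and 2.4]{BMS06})}.
\item The $V$-filtration on $N$ along $\seq f$ depends only on the ideal that $\seq f$ generates \textup{\cite[Proposition~2.6]{BMS06}}.
\end{enumerate}
\end{theorem}

Part (1) holds because both conditions can be tested on composition factors; for background see \cite[Chapter~6]{HTT08} and \cite{Kas81}. We need it only in order to apply (2) and (3) to a submodule, which is also permitted by \cite[Remark~1.2(iii)]{BMS06}. The references work over $\CC$, and we use them over $\KK$ exactly as \cite{AHJ} does. They state (V1) with ``coherent'' in place of ``Noetherian.'' These agree, since $V^0\cD_R$ is a quotient of the enveloping algebra of the finite-dimensional Lie algebra spanned by $1$, $x_j$, $\partial_{x_j}$, $t_i$, and $t_i\partial_k$.

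\subsection{The splitting preserves the $V$-filtration}

The argument uses only the following data.

\begin{setup}\label{retract}
Let $Q$ be a $\cD_T$-module with a $V$-filtration. Let $P$ be a $\cD_A$-module that is a $W$-submodule of $Q$, and let $\pi\colon Q\to P$ be a $W$-linear retraction. Assume that $Q=D_T\act P$, and that
\begin{equation}\label{sandwich}
\pi(D_T\act v)\subseteq D_A\act v\subseteq D_T\act v\qquad\text{for all }v\in P.
\end{equation}
\end{setup}

\begin{proposition}\label{filtered}
Under Setup~\ref{retract}, $\pi(V^\alpha Q)=V^\alpha Q\cap P$ for all $\alpha\in\QQ$.
\end{proposition}

\begin{proof}
Since $\pi$ is the identity on $P$, we need only show that $\pi(V^\alpha Q)\subseteq V^\alpha Q$.

Choose $\mu$ such that (V5) holds for all indices at least $\mu$. As $V^\mu Q$ is finitely generated and $Q=D_T\act P$, there is a finite set $F\subseteq P$ with $V^\mu Q\subseteq V^0\cD_T\act F$. Choose $\nu$ with $F\subseteq V^\nu Q$. By \eqref{sandwich} and $W$-linearity, $\pi$ maps $V^0\cD_T\act F$ into itself, so $\pi(V^\mu Q)\subseteq V^\nu Q$. Multiplying by $\ideal{\seq t}^k$ gives
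\begin{equation}\label{bounded}
\pi(V^{\mu+k}Q)\subseteq V^{\nu+k}Q\qquad\text{for all }k\in\NN.
\end{equation}

Now let $v\in V^\alpha Q$, and take $k$ with $\mu+k\geq\alpha$ and $\nu+k\geq\alpha$. By \eqref{euler}, there is a polynomial $p$ with all roots at least $\alpha$ such that $p(\theta)\act v\in V^{\mu+k}Q$. Then \eqref{bounded} gives
\[
p(\theta)\act\pi(v)=\pi(p(\theta)\act v)\in V^\alpha Q.
\]
On the other hand, $\pi(v)\in V^\gamma Q$ for some $\gamma\leq\alpha$. So \eqref{euler} also gives a polynomial $q$ with all roots less than $\alpha$ such that $q(\theta)\act\pi(v)\in V^\alpha Q$. Since $p$ and $q$ are coprime and $V^\alpha Q$ is stable under $\theta$, it follows that $\pi(v)\in V^\alpha Q$.
\end{proof}

\subsection{Existence of $V$-filtrations on summands}

\begin{theorem}\label{descent}
Under Setup~\ref{retract}, $V^\alpha P\coloneqq V^\alpha Q\cap P=\pi(V^\alpha Q)$ is a $V$-filtration on $P$.
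\end{theorem}

\begin{proof}
Each of (V2)--(V6) passes to the image under a surjective $W$-linear map. For (V1), the intersection $V^\alpha Q\cap P$ is stable under $V^0W$, and it is stable under $D_A$ by the second inclusion in \eqref{sandwich}. If $L$ is a $V^0\cD_A$-submodule of $V^\alpha P$, then $D_T\act L$ is a $V^0\cD_T$-submodule of $V^\alpha Q$, and $\pi(D_T\act L)=L$ by the first inclusion. Hence an infinite strictly ascending chain in $V^\alpha P$ would give one in $V^\alpha Q$, which is impossible.
\end{proof}

\begin{theorem}\label{main}
Let $A\subseteq R$ and $M\subseteq N$ be as in Theorem~\ref{A}, with retraction $\Theta$, and put $N_0=D_R\act M$. Let $\seq f$ generate an ideal $I$ of $A$. Then
\[
V^\alpha M'=V^\alpha N_0'\cap M'=\Theta'(V^\alpha N_0')
\]
is a $V$-filtration on $M'$. The resulting filtration on $M$ is $V^\alpha M=V^\alpha N_0\cap M$, and it depends only on $I$.
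\end{theorem}

\begin{proof}
Restricting $\Theta$ makes $M$ a differentially extensible summand of $N_0$, and $N_0'$ has a $V$-filtration by Theorem~\ref{classical}(1) and (2). By Lemma~\ref{graph}, the data $P=M'$, $Q=N_0'$, and $\pi=\Theta'$ satisfy Setup~\ref{retract}: since every element of $D_A$ extends, the two identities \eqref{summand} give the two inclusions \eqref{sandwich}. Theorem~\ref{descent} now proves the first claim. Restricting to the elements $[m]_0$ gives $V^\alpha M=V^\alpha N_0\cap M$, which depends only on $IR$ by Theorem~\ref{classical}(3).
\end{proof}

This completes the proofs of Theorems~\ref{A} and~\ref{B}. The $V$-filtration of $N_0'$ is the restriction of that of $N'$ \cite[Remark~1.2(iii)]{BMS06}, so our filtration is the one constructed in \cite{AHJ}.

\begin{remark}
The argument is not limited to graph modules. Let $P\subseteq Q$ be a differentially extensible summand for $A[\seq t]\subseteq T[\seq t]$ and $\beta\otimes1$. Its retraction $\pi$ is $W$-linear on $D_T\act P$, because
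\[
\pi(w\eta\act v)=w\eta^\beta\act v=w\act\pi(\eta\act v)
\qquad(w\in W,\ \eta\in D_T,\ v\in P).
\]
Thus $P$ has a $V$-filtration whenever $D_T\act P$ has one. For $T=R$ this recovers the intermediate results \cite[Theorem~4.9, Corollary~4.10]{AHJ}.

The first of those results is stated for any Noetherian $T$. Its proof takes as input that a Rees module of $Q$ is Noetherian, while the supporting lemma \cite[Lemma~4.7]{AHJ} treats polynomial rings. Given that input, the $V$-filtration of $Q$ restricts to one on $D_T\act P$, and our argument applies. We make no claim for general $T$ when $D_T\act P$ is not known to have a $V$-filtration.
\end{remark}

\section{Functional equations, Hodge ideals, and multiplier ideals}\label{sec-app}

\subsection{The functional equation}

Let $\seq f$ lie in $A$, and put $B=A_{f_1\cdots f_\ell}$. Let $B[\seq s]\fs$ be the free $B[s_1,\dots,s_\ell]$-module on the symbol $\fs$. For $k\in\ZZ^\ell$, define $\varphi_k\colon B[\seq s]\fs\to B$ by $\varphi_k(h(\seq s)\fs)=h(k)f^k$, where $f^k=\prod_if_i^{k_i}$.

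The next statement is \cite[Theorem~2.12]{AHJ}, where $A$ is finitely generated or complete. We obtain it by identifying $B[\seq s]\fs$ with a graph module, as is customary for regular rings (see \cite[2.4]{BMS06} and \cite[Section~3.2]{AJN21}).

\begin{proposition}\label{formal}
For any commutative $\KK$-algebra $A$, there is a unique $D_A[\seq s]$-module structure on $B[\seq s]\fs$ such that $\varphi_k(\delta(\seq s)\act v)=\delta(k)\act\varphi_k(v)$ for all $\delta$, $v$, and $k$.
\end{proposition}

\begin{proof}
Let $s_i$ act on $B'$ as $-\partial_it_i$. This makes $B'$ a $D_A[\seq s]$-module, and \eqref{Waction} gives
\[
s_i\act[h]_a=(a_i+1)[f_ih]_{a+e_i}+a_i[h]_a.
\]
By triangularity, the elements $s^a\act[1]_0$ form a $B$-basis of $B'$. So $\fs\mapsto[1]_0$ identifies $B[\seq s]\fs$ with $B'$.

Define $\rho\colon B'\to B$ by $\rho(\sum_a[h_a]_a)=h_0$. Its kernel is $\sum_i\partial_i\act B'$, so it is $D_A$-linear by \eqref{Daction}. Each $t_i$ acts bijectively on $B'$, since $f_i$ is a unit and $t_i-f_i$ is locally nilpotent. The map $\rho\,t^k$ is $D_A$-linear, sends $[h]_0$ to $hf^k$, and satisfies $\rho\,t^ks_i=\rho\,(s_i+k_i)t^k=k_i\,\rho\,t^k$. Hence $\rho\,t^k=\varphi_k$, and $\varphi_k$ has the required property. Uniqueness holds because a polynomial over a $\QQ$-algebra that vanishes on $\ZZ^\ell$ is zero.
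\end{proof}

\subsection{Hodge ideals and multiplier ideals}

From now on, $A\subseteq R$ is differentially extensible with splitting $\beta$. Theorem~\ref{main} applies with $M=A$, $N=N_0=R$, and $\Theta=\beta$.

Let $f\in A$, $k\in\NN$, and $\lambda\in\QQ_{\geq0}$. For $T=A$ or $T=R$, the \emph{Hodge ideal} $I^T_k(f^\lambda)$ of \cite{AHJ} consists of the sums
\[
\sum_{j=0}^k\lambda(\lambda+1)\cdots(\lambda+j-1)\,f^{k-j}h_j,
\quad\text{where } h_j\in T\text{ and }\sum_{j=0}^k\partial^j\act[h_j]_0\in V^\lambda T'.
\]
For reduced $f$ in $R$, this is the description due to Musta\c{t}\u{a} and Popa \cite{MP20}. The first equality below is \cite[Corollary~4.15]{AHJ}. The last step of the proof given there tacitly uses the compatibility in Theorem~\ref{B}.

\begin{corollary}
We have $I_k^A(f^\lambda)=I_k^R(f^\lambda)\cap A=\beta(I_k^R(f^\lambda))$.
\end{corollary}

\begin{proof}
There are inclusions $I^A_k(f^\lambda)\subseteq I^R_k(f^\lambda)\cap A\subseteq\beta(I^R_k(f^\lambda))\subseteq I^A_k(f^\lambda)$. The first holds because $V^\lambda A'\subseteq V^\lambda R'$, the second because $\beta$ fixes $A$, and the third because $\Theta'(V^\lambda R')=V^\lambda A'$.
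\end{proof}

Now let $\seq f$ be nonzero generators of an ideal $I$ of $A$, and let $g\in A$. For $T=A$ or $T=R$, the \emph{relative Bernstein--Sato polynomial} $b^T_{\seq f,g}$ is the monic polynomial $b$ of least degree for which
\begin{equation}\label{BS}
b(s_1+\dots+s_\ell)\,g\fs\in\sum_{c}D_T[\seq s]\act v_c,
\qquad
v_c=\prod_{c_i<0}\binom{s_i}{-c_i}\,f^cg\fs,
\end{equation}
where $c$ ranges over the vectors in $\ZZ^\ell$ with coordinate sum $1$. The next result contains \cite[Theorem~5.3]{AHJ}. We write $\cJ_R$ for multiplier ideals in $R$.

\begin{corollary}
For every real $\lambda\geq0$, with $V$-filtrations taken along $I$,
\begin{align*}
\beta\big(\cJ_R((IR)^\lambda)\big)&=\cJ_R((IR)^\lambda)\cap A=\bigcup_{\alpha>\lambda}V^\alpha A\\
&=\{g\in A:\text{all roots of }b^A_{\seq f,g}\text{ are less than }-\lambda\}.
\end{align*}
\end{corollary}

\begin{proof}
By \cite[Theorem~1, Corollary~2]{BMS06}, the ideal $\cJ_R((IR)^\lambda)$ equals $\bigcup_{\alpha>\lambda}V^\alpha R$, and it consists of those $g$ for which all roots of $b^R_{\seq f,g}$ are less than $-\lambda$. Theorem~\ref{main} gives $\beta(V^\alpha R)=V^\alpha R\cap A=V^\alpha A$. It remains to show that $b^A_{\seq f,g}=b^R_{\seq f,g}$.

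We use the identification from the proof of Proposition~\ref{formal}. Since $\partial_i^jt_i^j=(-1)^jj!\binom{s_i}{j}$, each $v_c$ lies in $W\act[g]_0\subseteq A'$. So \eqref{BS} is a relation inside $T'$ among elements of $A'$. By Lemma~\ref{graph}, applying $\Theta'$ turns such a relation over $R$ into one over $A$, and extending the operators does the reverse.
\end{proof}

\end{document}
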